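\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof of Malle's conjecture for $S_n\times G$]{A short proof of Malle's conjecture for products of symmetric and nilpotent groups}
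\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field, $n\in\{3,4,5\}$, and $G$ a non-trivial finite nilpotent group of order prime to $2$, $6$ or $30$ respectively. Mishra and Ray proved the strong form of Malle's conjecture over $k$ for $S_n\times G$ in degree $n|G|$. We give a short proof of their theorem, which also yields a formula for the leading constant. The only estimate it needs for nilpotent extensions is an elementary bound for the number of those ramified at a given set of primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and historical context}
Fix a number field $k$ and a transitive permutation group $\mathcal G$ of degree $d$. A \emph{$\mathcal G$-extension} is an extension $F/k$ of degree $d$, with Galois closure $\widetilde F$, such that the action of $\Gal(\widetilde F/k)$ on the $k$-embeddings of $F$ is isomorphic to that of $\mathcal G$. We write $|\fa|$ for the absolute norm of an ideal of any number field, and put $\Disc(F):=|\disc(F/k)|$. Let $N_k(\mathcal G;X)$ count the $\mathcal G$-extensions with $\Disc(F)\le X$, up to $k$-isomorphism.

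The \emph{index} $\ind(g)$ of $g\in\mathcal G$ is $d$ minus the number of cycles of $g$. Let $1/a(\mathcal G)$ be the least index of an element $g\ne1$, and let $b(k,\mathcal G)$ count the conjugacy classes of that index modulo the cyclotomic action of $G_k:=\Gal(\bar k/k)$.

\begin{conjecture}[Malle \cite{Mal04}]\label{conj}
There is a constant $c(k,\mathcal G)>0$ for which
\[
N_k(\mathcal G;X)\sim c(k,\mathcal G)\,X^{a(\mathcal G)}(\log X)^{b(k,\mathcal G)-1}.
\]
\end{conjecture}

The predicted power of $\log X$ is not always correct \cite{Klu05}. The following cases of the conjecture form the background to this note.
\begin{itemize}
\item Wright \cite{Wri89} treated abelian groups over every $k$.
\item The groups $S_3$, $S_4$ and $S_5$ were treated over $\Q$ by Davenport--Heilbronn \cite{DH71} and Bhargava \cite{Bha05,Bha10}, and over every $k$ by Datskovsky--Wright \cite{DW88} and Bhargava--Shankar--Wang \cite{BSW}.
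\item For regular nilpotent groups, Kl\"uners--Malle \cite{KM04} confirmed the exponent of $X$. Koymans--Pagano \cite{KP23} obtained the asymptotic formula when the elements of least prime order are central.
\item J.~Wang \cite{Wan21} treated $S_n\times A$ for $n=3,4,5$ and $A$ abelian of order prime to $2$, $6$, $30$ respectively. Over $\Q$, Masri--Thorne--Tsai--Wang \cite{MTTW} allow every abelian $A$. Mishra--Ray \cite{MR} extended Wang's theorem to nilpotent groups.
\end{itemize}

\subsection{Main result}
Let $G$ be a finite group of order $m$, acting on itself by translation, so that $S_n\times G$ acts on the $nm$ points of $\{1,\dots,n\}\times G$. We give a new proof of the main theorem of \cite{MR}.

\begin{theorem}[Mishra--Ray]\label{main}
Let $k$ be a number field and $G$ a nilpotent group of order $m>1$. Suppose that one of the following holds:
\begin{enumerate}
\item $n=3$ and $\gcd(m,2)=1$;
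\item $n=4$ and $\gcd(m,6)=1$;
\item $n=5$ and $\gcd(m,30)=1$.
\end{enumerate}
Then $N_k(S_n\times G;X)\sim c(k,S_n\times G)\,X^{1/m}$ with $c(k,S_n\times G)>0$.
\end{theorem}

The constant is the convergent series \eqref{constant}. The theorem is Conjecture \ref{conj} for $S_n\times G$. Indeed $\ind(\sigma,1)=m\ind(\sigma)$, while for $g\neq1$ every cycle of $(\sigma,g)$ has length at least $3$, so that $\ind(\sigma,g)\ge 2m$. Hence $a(S_n\times G)=1/m$ and $b(k,S_n\times G)=1$.

\subsection{Outline of the proof}
Each field to be counted is the compositum of an $S_n$-extension $K$ and a $G$-extension $L$. The proofs in \cite{Wan21,MR} compare $\Disc(KL)$ with $\Disc(K)^m\Disc(L)^n$. They pass through a family of truncated discriminants, a counting lemma for products, and a tail estimate. They also need a uniform bound for $G$-extensions ordered by discriminant, which \cite{MR} derives from the parameterization in \cite{KP23}.

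We avoid these steps by never using $\Disc(L)$. In the tower $KL/K/k$, the discriminant of $KL/K$ can be bounded below directly in terms of the product $\fr(L)$ of the primes ramified in $L$. It follows that a fixed $L$ contributes
\[
O\big(2^{\omega(\fr(L))}\,|\fr(L)|^{-31/28}\,X^{1/m}\big)
\]
fields, where $\omega$ counts prime factors. Only $O(m^{\omega(\fr)})$ fields $L$ have $\fr(L)=\fr$, so these bounds are summable, and dominated convergence finishes the proof.

Besides basic ramification theory \cite[Ch.~II and Ch.~III, \S2]{Neu99}, we quote three results:
\begin{itemize}
\item the count of $S_d$-extensions with finitely many local conditions (Theorem \ref{bsw});
\item for $n=5$ only, Wang's bound for totally ramified quintic extensions (Theorem \ref{quintic});
\item for positivity only, Shafarevich's theorem that every finite solvable group is a Galois group over $k$ \cite[Theorem 9.6.1]{NSW}.
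\end{itemize}
The first two do not involve $G$, and \cite{MR} also quotes them without proof. The third replaces the lower bound of \cite{KM04} used there. The cubic and quartic analogues of Wang's bound are quoted in \cite{MR}; we deduce them from Theorem \ref{bsw}.

Fixing a subfield and then summing over it is an established method. It was used for $D_4$ in \cite{CDO02} and for the truncated discriminants in \cite[\S4]{MR}. Alberts, Lemke Oliver, Wang and Wood \cite[Theorem 2.1]{ALOWW} state it as a general dominated convergence principle. Our contribution is the bound in terms of $\fr(L)$, which lets this method apply to the true discriminant in one step.

\subsection{Organization}
Section \ref{s2} describes the composita and their discriminants. Section \ref{s3} contains the bounds for $S_n$-extensions and for $G$-extensions. They are combined in Section \ref{s4}.

\subsection{Outlook}
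Nilpotency is used only to know that a $G$-extension exists and that the series \eqref{summable} converges. The proof therefore applies to every finite group with these two properties whose order is as in Theorem \ref{main}.

\section{Preliminary results}\label{s2}

From now on $k$, $n$, $G$ and $m$ are as in Theorem \ref{main}, and implied constants depend only on them. In all three cases $m$ is odd and prime to $(n-1)!$. The word \emph{prime} means finite prime, and homomorphisms from $G_k$ are continuous.

Let $\cK$ be the set of isomorphism classes of $S_n$-extensions of degree $n$, and $\cL$ that of Galois extensions with group $G$. For $L\in\cL$, let $\fr(L)$ be the product of the primes of $k$ that ramify in $L$. Put $F_\fp:=F\otimes_k k_\fp$, and write $\Disc(E)$ for the norm of the discriminant of an \'etale $k_\fp$-algebra $E$.

The first lemma is standard; see \cite[\S2]{MTTW} for abelian $G$.

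\begin{lemma}\label{pairs}
The map $(K,L)\mapsto KL:=K\otimes_kL$ is a bijection from $\cK\times\cL$ to the set of isomorphism classes of $S_n\times G$-extensions of $k$.
\end{lemma}

\begin{proof}
Since $S_n$ is generated by involutions and $m$ is odd, $S_n$ and $G$ have no common non-trivial quotient. Thus $\widetilde K\cap L=k$, and $KL$ is an $S_n\times G$-extension. Conversely, an $S_n\times G$-extension $F$ is the fixed field of $S_{n-1}\times1$ in $\widetilde F$. It is therefore the compositum of the fixed fields of $S_{n-1}\times G$ and $S_n\times1$.

For injectivity, note that $S_n\times 1$ is the subgroup generated by all involutions of $S_n\times G$, and that $1\times G$ is its centralizer. So $F=KL$ determines their fixed fields $L$ and $\widetilde K$, and hence also $K=F\cap\widetilde K$.
\end{proof}

The extension $KL/K$ is Galois of degree $m$. The formula for discriminants in a tower reads
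\begin{equation}\label{tower}
\Disc(KL)^{1/m}=\Disc(K)\,w(K,L),\qquad w(K,L):=|\disc(KL/K)|^{1/m}.
\end{equation}
Only primes above $\fr(L)$ can ramify in $KL/K$. Taking \eqref{tower} one prime at a time therefore gives
\begin{equation}\label{local}
w(K,L)=\prod_{\fp\mid\fr(L)}\frac{\Disc(K_\fp\otimes_{k_\fp}L_\fp)^{1/m}}{\Disc(K_\fp)}.
\end{equation}

The next lemma takes the place of the index computations in \cite[\S2]{Wan21} and \cite[\S2]{MR}, where the exponent $6/7$ already occurs. It treats tame and wild primes together.

\begin{lemma}\label{lower}
Let $K\in\cK$ and $L\in\cL$. Write $\fr(L)=\fa\fb$, where $\fb$ is the product of those prime factors of $\fr(L)$ that are totally ramified in $K$. Then
\[
w(K,L)\ge|\fa|^{4/3}|\fb|^{\beta},\qquad\text{where }\ 
\beta:=\begin{cases}0&\text{if }n=3,4,\\ 6/7&\text{if }n=5.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\ell\ge3$ be the least prime factor of $m$. Let $\fP$ be a prime of $K$ above some $\fp\mid\fr(L)$, and suppose that $e(\fP/\fp)$ is prime to $m$. Denote by $e$ the ramification index of $\fP$ in $KL$. The ramification index of $\fp$ in $L$ is greater than $1$ and divides both $m$ and $e\cdot e(\fP/\fp)$. It therefore divides $e$, and $e\ge\ell$. Each prime above $\fP$ divides the different of $KL/K$ at least $e-1$ times, and the residue degrees of these primes over $\fP$ add up to $m/e$. Hence
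\[
\ord_\fP\disc(KL/K)\ge m(1-1/e)\ge m(1-1/\ell),
\]
so $\fP$ contributes a factor of at least $|\fP|^{1-1/\ell}$ to $w(K,L)$.

Let $\fp\mid\fa$. Every $\fP\mid\fp$ has $e(\fP/\fp)\le n-1$, so $e(\fP/\fp)$ is prime to $m$. Moreover $\prod_{\fP\mid\fp}|\fP|\ge|\fp|^2$, because a single prime of residue degree $1$ would be totally ramified. Thus $\fp$ contributes at least $|\fp|^{2(1-1/\ell)}\ge|\fp|^{4/3}$.

Let $\fp\mid\fb$ and $n=5$. Then $e(\fP/\fp)=5$ is prime to $m$ and $\ell\ge7$, so $\fp$ contributes at least $|\fp|^{6/7}$. Every other prime contributes at least $1$.
\end{proof}

\section{Local uniformity estimates}\label{s3}

We first state the two counting theorems that we quote. There are finitely many \'etale $k_\fp$-algebras $E$ of a given degree $d$, up to isomorphism. Let $\mu_\fp$ be the probability measure on them for which $\mu_\fp(E)$ is proportional to $(\Disc(E)\,\#\Aut(E))^{-1}$.

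\begin{theorem}[{Bhargava--Shankar--Wang \cite[Theorem 2]{BSW}}]\label{bsw}
For $2\le d\le5$ there is a constant $\delta_d=\delta_d(k)>0$ with the following property. Let $S$ be a finite, possibly empty, set of primes, and for $\fp\in S$ let $E_\fp$ be an \'etale $k_\fp$-algebra of degree $d$. The number of $S_d$-extensions $K/k$ of degree $d$ with $\Disc(K)\le Y$ and $K_\fp\simeq E_\fp$ for all $\fp\in S$ is asymptotic to $\delta_d\,Y\prod_{\fp\in S}\mu_\fp(E_\fp)$ as $Y\to\infty$.
\end{theorem}

For a squarefree ideal $\fb$, let $M(\fb;Y)$ count the $K\in\cK$ with $\Disc(K)\le Y$ in which every prime factor of $\fb$ is totally ramified.

\begin{theorem}[{Wang \cite[Theorem 1.3]{Wan21}}]\label{quintic}
If $n=5$ and $\epsilon>0$, then $M(\fb;Y)\ll_\epsilon Y|\fb|^{-2/5+\epsilon}$, uniformly in $\fb$ and $Y$.
\end{theorem}

The preprint version of \cite{Wan21} has $4/15$ in place of $2/5$. Either exponent is enough for what follows.

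\subsection{Uniformity estimate for symmetric groups}

\begin{proposition}\label{sym}
For all squarefree ideals $\fb$ and all $Y>0$,
\[
M(\fb;Y)\ll Y|\fb|^{-\theta},\qquad\text{where }\ 
\theta:=\begin{cases}3/2&\text{if }n=3,4,\\ 1/4&\text{if }n=5.\end{cases}
\]
\end{proposition}

The cases $n=3,4$ are known, by \cite[Proposition 6.2]{DW88} and \cite[\S4]{Wan21}. We include a proof to show that they need nothing beyond Theorem \ref{bsw}. It is the resolvent argument of \cite{DH71,DW88} and \cite[Proposition 23]{Bha05}, with cocycles in place of class groups as in \cite{ALOWW}.

\begin{proof}
For $n=5$, apply Theorem \ref{quintic}. For $n=3$ or $4$, let $V=\F_3$ or $\F_2^2$ respectively. Then $S_n$ is the group of invertible affine maps of $V$, and taking linear parts gives a surjection $\sigma\mapsto\bar\sigma$ onto $\GL(V)=S_{n-1}$.

For each prime $\fp$, choose an element $\tau_\fp$ of an inertia group at $\fp$ in $G_k$ that topologically generates its tame quotient. A homomorphism $\rho:G_k\to S_d$ with $2\le d\le4$ is tame at all $\fp\nmid6$. Put
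\[
D(\rho):=\prod_{\fp\nmid6}|\fp|^{\ind\rho(\tau_\fp)}.
\]
If $\rho$ is surjective and $K$ is the corresponding field of degree $d$, then $D(\rho)$ is the part of $\Disc(K)$ prime to $6$, and the remaining part is bounded. At most $d!$ surjections give the same $K$, so Theorem \ref{bsw} yields
\begin{equation}\label{linear}
\#\{\rho:G_k\twoheadrightarrow S_d\ :\ D(\rho)\le Y\}\ll Y\qquad(Y>0).
\end{equation}

If $\sigma\in S_n$ has a fixed point, it is conjugate to $\bar\sigma$ by a translation, so $\ind\sigma=\ind\bar\sigma$. Otherwise $\sigma$ is either a non-zero translation, or a $4$-cycle with $\bar\sigma$ a transposition; in both cases $\ind\sigma=\ind\bar\sigma+2$. Hence every $\rho:G_k\to S_n$ satisfies
\begin{equation}\label{resolvent}
D(\rho)=D(\bar\rho)\,|\ff(\rho)|^2,
\end{equation}
where $\ff(\rho)$ is the product of the $\fp\nmid6$ for which $\rho(\tau_\fp)$ has no fixed point.

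Fix a surjection $\psi:G_k\to S_{n-1}$. Its lifts $\rho$ to $S_n$ are given by $\rho(x)v=\psi(x)v+z(x)$, where $z$ runs over the additive group of continuous cocycles $G_k\to V$. The map $\rho(\tau_\fp)$ has a fixed point exactly when $z(\tau_\fp)\in(1-\psi(\tau_\fp))V$. So for squarefree $\ff$, the cocycles with $\ff(\rho)\mid\ff$ form a subgroup $Z_\ff(\psi)$. Its members that vanish at $\tau_\fp$ for all $\fp\mid\ff$ lie in $Z_{(1)}(\psi)$, whence
\begin{equation}\label{index}
\#Z_\ff(\psi)\le n^{\omega(\ff)}\,\#Z_{(1)}(\psi).
\end{equation}

Next, summing over surjective $\psi$, we claim that
\begin{equation}\label{average}
\sum_{D(\psi)\le Y}\#Z_{(1)}(\psi)\ll Y\qquad(Y>0).
\end{equation}
The lifts $\rho$ counted here have $D(\rho)\le Y$ by \eqref{resolvent}, so $O(Y)$ of them are surjective, by \eqref{linear}. If $\rho$ is not surjective, the translations in its image form a proper $\GL(V)$-stable subgroup of $V$, which must be zero. Then $\rho=s\circ\psi$ for one of the finitely many homomorphisms $s:S_{n-1}\to S_n$. By \eqref{linear} with $d=n-1$ there are $O(Y)$ such lifts, and \eqref{average} follows.

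By \eqref{resolvent}, \eqref{index} and \eqref{average}, there are $O(n^{\omega(\ff)}Y|\ff|^{-2})$ surjections $\rho$ with $D(\rho)\le Y$ and $\ff(\rho)=\ff$. We may assume that $\fb$ is prime to $6$, since removing the primes above $6$ does not decrease $M(\fb;Y)$ and changes $|\fb|$ by a bounded factor. If $\rho$ corresponds to a field counted by $M(\fb;Y)$, then $\rho(\tau_\fp)$ is an $n$-cycle for every $\fp\mid\fb$, so $\fb\mid\ff(\rho)$. Summing over the squarefree multiples $\ff$ of $\fb$ gives
\[
M(\fb;Y)\ll Y\,\frac{n^{\omega(\fb)}}{|\fb|^2}\prod_\fp\Big(1+\frac n{|\fp|^2}\Big)\ll Y|\fb|^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Uniformity estimate for nilpotent groups}
The following bound comes from the usual induction along a central series; compare \cite{KM04,Klu20}.

\begin{proposition}\label{nil}
For every squarefree ideal $\fr$, the number of $L\in\cL$ with $\fr(L)=\fr$ is $O(m^{\omega(\fr)})$.
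\end{proposition}

\begin{proof}
For a finite group $A$, let $h(A)$ count the homomorphisms $G_k\to A$ that are unramified at all primes not dividing $m\fr$. It suffices to show that $h(G)\ll m^{\omega(\fr)}$.

Let $C$ have prime order dividing $m$. The homomorphisms counted by $h(C)$ form a group. Restrict them to inertia groups at the primes $\fp\mid\fr$ with $\fp\nmid m$. Each restriction factors through the procyclic tame quotient, so there are at most $|C|$ possibilities at each $\fp$. The kernel of restriction consists of the homomorphisms unramified at all primes not dividing $m$. It does not depend on $\fr$, and it is finite by Hermite's theorem. Thus $h(C)\ll|C|^{\omega(\fr)}$.

Any non-trivial quotient $A$ of $G$ has a central subgroup $C$ of prime order. If two homomorphisms to $A$ agree modulo $C$, their ratio is a homomorphism to $C$, unramified wherever both are. So $h(A)\le h(C)\,h(A/C)$, and induction on $|A|$ gives $h(A)\ll|A|^{\omega(\fr)}$.
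\end{proof}

\section{Proof of the main theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y:=X^{1/m}$, and for $L\in\cL$ let
\[
N_L(Y):=\#\{K\in\cK:\ \Disc(K)\,w(K,L)\le Y\}.
\]
By Lemma \ref{pairs} and \eqref{tower},
\begin{equation}\label{fibres}
\frac{N_k(S_n\times G;X)}{X^{1/m}}=\sum_{L\in\cL}\frac{N_L(Y)}Y.
\end{equation}

We first find the limit of each term. Fix $L$, and divide $\cK$ into finitely many classes according to the algebras $K_\fp$ for $\fp\mid\fr(L)$. By \eqref{local}, $w(K,L)$ is constant on each class. Applying Theorem \ref{bsw} to each class and adding, we obtain
\[
\lim_{Y\to\infty}\frac{N_L(Y)}Y=c_L:=\delta_n\prod_{\fp\mid\fr(L)}\ \sum_E\frac{\mu_\fp(E)\,\Disc(E)}{\Disc(E\otimes_{k_\fp}L_\fp)^{1/m}}>0,
\]
where $E$ runs over the \'etale $k_\fp$-algebras of degree $n$.

Next we bound each term uniformly. Write $\fr=\fr(L)$, and sort the fields $K$ by the factorization $\fr=\fa\fb$ of Lemma \ref{lower}. That lemma and Proposition \ref{sym} give, for all $L$ and all $Y>0$,
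\[
\frac{N_L(Y)}{Y}\le\frac1Y\sum_{\fa\fb=\fr}M\Big(\fb;\frac{Y}{|\fa|^{4/3}|\fb|^{\beta}}\Big)
\ll\sum_{\fa\fb=\fr}\frac1{|\fa|^{4/3}|\fb|^{\beta+\theta}}
\le\frac{2^{\omega(\fr)}}{|\fr|^{31/28}}.
\]
The last step holds because $\beta+\theta$ equals $3/2$ for $n=3,4$ and $6/7+1/4=31/28$ for $n=5$. By Proposition \ref{nil}, these bounds are summable:
\begin{equation}\label{summable}
\sum_{L\in\cL}\frac{2^{\omega(\fr(L))}}{|\fr(L)|^{31/28}}
\ll\sum_{\fr\text{ squarefree}}\frac{(2m)^{\omega(\fr)}}{|\fr|^{31/28}}
=\prod_\fp\Big(1+\frac{2m}{|\fp|^{31/28}}\Big)<\infty.
\end{equation}

Dominated convergence now applies to \eqref{fibres}, and gives
\begin{equation}\label{constant}
\lim_{X\to\infty}\frac{N_k(S_n\times G;X)}{X^{1/m}}=c(k,S_n\times G):=\sum_{L\in\cL}c_L<\infty.
\end{equation}
Every $c_L$ is positive, and $\cL$ is non-empty by Shafarevich's theorem. Hence $c(k,S_n\times G)>0$.
\end{proof}

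\end{document}
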